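\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Neumann Homogenization via Comparison and One Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of homogenization for fully nonlinear uniformly elliptic equations in a strip with almost periodic Neumann data, a theorem due to Choi--Kim--Lee and Guillen--Schwab. Earlier proofs rest on H\"older and $C^{1,\gamma}$ estimates. The present one uses only the comparison principle and one explicit barrier. Comparison shows that the ranges of the solutions on the Neumann boundary are nested intervals, and the barrier shows that their lengths tend to zero. The data need not be H\"older continuous.
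\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

This note shows that a basic theorem of nonlinear Neumann homogenization can be proved without elliptic regularity theory. Fix a unit vector $\nu\in\R^{d+1}$, and write
\[
\Sigma^r=\{X\in\R^{d+1}: 0<X\cdot\nu<r\},\qquad
\Sigma_r=\{X\in\R^{d+1}: X\cdot\nu=r\}.
\]
The object of study is the bounded viscosity solution $u^\ep$ of
\begin{equation}\label{eq:Main}
\begin{cases}
F(D^2u^\ep)=0&\text{in }\Sigma^1,\\
u^\ep=0&\text{on }\Sigma_1,\\
\partial_\nu u^\ep(x)=g(x/\ep)&\text{on }\Sigma_0.
\end{cases}
\end{equation}

\begin{thm}\label{thm:Main}
Let $F$ be uniformly elliptic and positively $1$-homogeneous, as in \eqref{eq:Elliptic} and \eqref{eq:Homogeneous}, and let $g$ be almost periodic on $\Sigma_0$. There is a unique constant $\bar g$ such that, as $\ep\to0$, $u^\ep$ converges uniformly on $\overline{\Sigma^1}$ to the unique solution $\bar u$ of \eqref{eq:Main} with Neumann condition $\partial_\nu\bar u=\bar g$. This solution is $\bar u(X)=\bar g\,(X\cdot\nu-1)$.
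\end{thm}

\begin{rem}
This is the theorem of Guillen and Schwab \cite[Theorem 1.1]{GS}, without their hypothesis $g\in C^\gamma(\Sigma_0)$. It includes the restriction to $\Sigma_0$ of any continuous $\mathbb Z^{d+1}$-periodic function, whether $\nu$ is rational or not. For H\"older data, that case is due to Choi, Kim and Lee \cite{CKL}. The contribution here is the proof.
\end{rem}

\begin{rem}
The constant $\bar g$ does not depend on where the Dirichlet condition is placed. If it is imposed on $\Sigma_a$, the solution is $a\,u^{\ep/a}(X/a)$, which tends to $\bar g\,(X\cdot\nu-a)$.
\end{rem}

As in \cite{GS}, the theorem is deduced from a statement about boundary values.

\begin{thm}\label{thm:Boundary}
Under the same hypotheses, let $I_\ep=[\,\inf_{\Sigma_0}u^\ep,\ \sup_{\Sigma_0}u^\ep\,]$.
\begin{itemize}
\item[(i)] If $\ep'<\ep$, then $I_{\ep'}\subset I_\ep$.
\item[(ii)] For each $\delta>0$ there is a constant $C_\delta$ such that $|I_\ep|\le\delta+C_\delta\,\ep$ for all $\ep>0$.
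\end{itemize}
In particular, $u^\ep|_{\Sigma_0}$ converges uniformly to a constant.
\end{thm}

Let us describe the two ideas. Part (i) is a single application of the comparison principle, and holds for any bounded continuous $g$. It removes the need to extract subsequences and to compare their limits.

For part (ii), almost periodicity tells us that a value of $u^\ep$ on $\Sigma_0$ recurs, up to an error $\delta$, within distance $O(\ep)$ of every point of $\Sigma_0$. To pass from scattered points to all of $\Sigma_0$ one would use a H\"older estimate. However, almost periods come in balls of a fixed radius, so the value recurs on whole discs of radius comparable to $\ep$. A disc, unlike a point, can support a barrier. If the value exceeded the infimum by much more than $\delta+\ep$, the barrier would lift $u^\ep$ a fixed distance above its infimum on all of $\Sigma_0$, which is impossible.

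\section{Some Background}\label{sec:Background}

For equations in non-divergence form, oscillating Neumann conditions were first treated when the data are periodic along the boundary. See Tanaka \cite{Ta}, Arisawa \cite{Ar}, and Barles, Da Lio, Lions and Souganidis \cite{BDLS}. Irrational directions were reached in \cite{CKL}. Later work allows oscillating operators and general domains \cite{CK14}, singular drifts \cite{GS2}, and oblique conditions \cite{CK23}. We do not address those extensions.

The proofs of Theorem \ref{thm:Main} known to us have two stages. First, $u^\ep$ is shown to be nearly constant on hyperplanes parallel to $\Sigma_0$. This uses estimates from the Krylov--Safonov theory, in the interior \cite{CC} or up to the Neumann boundary \cite{MS}. Second, this flatness is used to compare solutions at two scales, with error terms, and so to identify the subsequential limits. The argument of \cite{CKL}, presented again in \cite[Section 3]{CK14}, works in the strip and uses equidistribution. That of \cite{GS} works on $\Sigma_0$ with the Dirichlet-to-Neumann operator, whose definition uses boundary $C^{1,\gamma}$ estimates.

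The closest of these to the present proof is \cite{GS}. From it we take the reduction to boundary values and the transfer of almost periods from $g$ to the solution, an idea which goes back to Ishii \cite{Is}. Strips of different widths are compared in \cite{CKL,CK14,GS}. What we add is that, for the supremum and the infimum, this comparison is exact and needs no flatness.

Our barrier is an instance of Hopf's exponential construction \cite{Ho} (see \cite{BD} for viscosity solutions), with a phase modelled on the heat kernel. The strong maximum principle is a familiar tool in ergodic problems \cite{AL,BaDL}, where it is applied to a limit obtained by compactness. Here the barrier is applied directly at each scale, and it takes the place of the H\"older estimate.

\section{The Setup}\label{sec:Setup}

\subsection{Assumptions}

We identify $\Sigma_0$ with $\R^d$ and write $X=(x,t)$, where $t=X\cdot\nu$, so that $\partial_\nu=\partial_t$. The supremum norm is denoted by $\norm{\cdot}$. Given $0<\lambda\le\Lambda$, the Pucci operators $\M^-(A)$ and $\M^+(A)$ are the infimum and the supremum of $\operatorname{Tr}(PA)$ over $\lambda\,\mathrm{Id}\le P\le\Lambda\,\mathrm{Id}$. The hypotheses are as follows.

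\begin{itemize}
\item Uniform ellipticity: for all symmetric matrices $A$ and $B$,
\begin{equation}\label{eq:Elliptic}
\M^-(A-B)\le F(A)-F(B)\le\M^+(A-B).
\end{equation}
\item Positive $1$-homogeneity:
\begin{equation}\label{eq:Homogeneous}
F(aA)=aF(A)\quad\text{for all }a\ge0.
\end{equation}
In particular $F(0)=0$, and hence $F\ge\M^-$.
\item Almost periodicity: $g$ is a uniform limit on $\R^d$ of trigonometric polynomials.
\end{itemize}

We call $\tau\in\R^d$ a \emph{$\delta$-almost period} if $\norm{g(\cdot+\tau)-g}\le\delta$. Solutions are understood in the usual viscosity sense \cite[Section 7]{CIL}, which we recall.

\begin{DEF}\label{def:Viscosity}
Let $h$ be bounded and continuous on $\R^d$. A bounded lower semicontinuous function $v$ on $\overline{\Sigma^r}$ is a \emph{supersolution with data $h$} if, whenever $\phi\in C^2$ and $v-\phi$ has a local minimum relative to $\overline{\Sigma^r}$ at a point $X=(x,t)$ with $t<r$,
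\[
F(D^2\phi(X))\le0,\qquad\text{or}\qquad t=0\ \text{ and }\ \partial_t\phi(X)\le h(x).
\]
\emph{Subsolutions} are defined with upper semicontinuity, local maxima, and these two inequalities reversed. A \emph{solution} is both.
\end{DEF}

Note that $a+bt$ is a solution with data $b$. Also, if $u$ is a solution with data $h$, then $u(x+\tau,t)+a+bt$ is a solution with data $h(\cdot+\tau)+b$.

\subsection{Preliminary Results}

The only general fact we need is the standard one which makes \eqref{eq:Main} well posed; compare \cite{IL} and \cite[Section 2]{CK14}. A proof is included in Appendix \ref{sec:Appendix}, to show that no regularity estimate is hidden in it.

\begin{prop}[Comparison]\label{prop:Comparison}
In $\Sigma^r$, let $u$ be a subsolution with data $h_1$ and $v$ a supersolution with data $h_2$, with $u\le v$ on $\Sigma_r$. If $h_1\ge h_2$, or if $u\le v$ on $\Sigma_0$, then $u\le v$ in $\overline{\Sigma^r}$. For each bounded continuous $h$, there is exactly one solution with data $h$ which vanishes on $\Sigma_r$.
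\end{prop}

We work at the microscale. For $r>0$, put
\[
w_r(X)=r\,u^{1/r}(X/r),\qquad
m_r=\frac1r\inf_{\Sigma_0}w_r,\qquad
M_r=\frac1r\sup_{\Sigma_0}w_r .
\]
By \eqref{eq:Homogeneous}, $w_r$ is the solution in $\Sigma^r$ with data $g$ which vanishes on $\Sigma_r$. Moreover $I_{1/r}=[m_r,M_r]$. Proposition \ref{prop:Comparison} gives at once
\begin{gather}
-\norm g\le m_r\le M_r\le\norm g,\label{eq:Bound}\\
m_r(r-t)\le w_r(x,t)\le M_r(r-t),\label{eq:Affine}\\
w_r(x,t)\le w_r(x+\tau,t)+\delta(r-t)\quad\text{if $\tau$ is a $\delta$-almost period.}\label{eq:Shift}
\end{gather}
Indeed, \eqref{eq:Bound} comes from comparing $w_r$ with $\pm\norm g(r-t)$, whose data are $\mp\norm g$. The inequalities \eqref{eq:Affine} hold on $\Sigma_0\cup\Sigma_r$, and therefore in between. The right side of \eqref{eq:Shift} vanishes on $\Sigma_r$ and has data $g(\cdot+\tau)-\delta\le g$.

The next lemma is the classical relative density of almost periods.

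\begin{lem}\label{lem:Periods}
For each $\delta>0$ there are $0<\eta\le R$ such that every $x\in\R^d$ lies within distance $R$ of the center of a closed ball of radius $\eta$ consisting of $\delta$-almost periods.
\end{lem}

\begin{proof}
A trigonometric polynomial is uniformly continuous. Its translates form a bounded subset of a finite dimensional space, so they are totally bounded in the supremum norm. Both properties pass to the uniform limit $g$. Hence there are $z_1,\dots,z_N$ such that each $g(\cdot+x)$ is within $\delta/2$ of some $g(\cdot+z_i)$, which says that $x-z_i$ is a $\delta/2$-almost period. Choose $\eta>0$ so that every vector of length at most $\eta$ is a $\delta/2$-almost period. The ball of radius $\eta$ about $x-z_i$ then consists of $\delta$-almost periods, and we take $R=\max\{\eta,|z_1|,\dots,|z_N|\}$.
\end{proof}

We come to the barrier. It shows that a nonnegative supersolution which is large on a boundary disc is also large nearby.

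\begin{lem}\label{lem:Barrier}
Given $0<\eta\le R$, there are constants $C$ and $r_0$, depending only on $\eta,R,d,\lambda,\Lambda$, with the following property. Let $r>r_0$ and $b\ge0$, and let $v\ge0$ be a supersolution in $\Sigma^r$ with data $h\le b$. Then
\begin{equation}\label{eq:Barrier}
\min_{|y-z|\le\eta}v(y,0)\le C\big(v(x,0)+b\big)\qquad\text{whenever }|x-z|\le R.
\end{equation}
\end{lem}

\begin{proof}
We may take $z=0$. For $t\ge0$, let
\[
q(x,t)=\frac{|x|^2}{1+t}+\frac{\eta^2t}{2},\qquad
Q=\{t\ge0,\ q\le2R^2\},\qquad
\psi=e^{-\alpha q}-e^{-2\alpha R^2},
\]
with $\alpha>0$ to be chosen. The set $Q$ is compact and lies in $\{t\le r_0\}$, where $r_0=4R^2/\eta^2$. The function $q$ has no critical point, because $D_xq$ vanishes only when $x=0$, and there $\partial_tq=\eta^2/2$. We can therefore fix $\alpha$ so large that
\begin{equation}\label{eq:Strict}
\M^-(D^2\psi)\ge\alpha e^{-\alpha q}\big(\alpha\lambda|Dq|^2-\M^+(D^2q)\big)>0\quad\text{in }Q.
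\end{equation}
On $\Sigma_0$ we have $q=|x|^2$ and $\partial_t\psi=\alpha e^{-\alpha|x|^2}(|x|^2-\eta^2/2)$. Thus, for some $c=c(\alpha,\eta,R)>0$,
\begin{equation}\label{eq:OnBoundary}
\psi(x,0)\ge c\ \text{ if }|x|\le R,\qquad
\partial_t\psi(x,0)\ge c\ \text{ if }\eta\le|x|\le\sqrt2R.
\end{equation}

Let $K$ be the left side of \eqref{eq:Barrier}, and take $C=1/c$. There is nothing to prove if $cK\le b$, so assume $cK>b$. By \eqref{eq:OnBoundary}, it suffices to show that $v\ge K\psi$ in $Q$.

If this fails, $v-K\psi$ has a negative minimum over $Q$ at some $X_0=(x_0,t_0)$. Since $v\ge0$, we have $\psi(X_0)>0$, that is, $q(X_0)<2R^2$. So $X_0$ is a local minimum relative to $\overline{\Sigma^r}$. By \eqref{eq:Strict}, $F(KD^2\psi(X_0))>0$. Definition \ref{def:Viscosity} then forces $t_0=0$ and $K\partial_t\psi(X_0)\le b<cK$, and \eqref{eq:OnBoundary} gives $|x_0|<\eta$. But then $v(X_0)\ge K\ge K\psi(X_0)$, a contradiction.
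\end{proof}

\section{The Proofs of Theorems \ref{thm:Main} and \ref{thm:Boundary}}\label{sec:Proofs}

\subsection{Convergence in the Strip (Proof of Theorem \ref{thm:Main})}

We begin by deducing the main theorem from Theorem \ref{thm:Boundary}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The compact intervals $I_\ep$ are nested and their lengths tend to zero, so they have exactly one common point. Call it $-\bar g$, and let $\bar u=\bar g\,(t-1)$. Rescaling \eqref{eq:Affine} gives
\[
m_{1/\ep}(1-t)\le u^\ep(x,t)\le M_{1/\ep}(1-t),
\]
and $\bar u$ lies between the same two functions. Hence
\[
\norm{u^\ep-\bar u}\le|I_\ep|\to0 .
\]
By Proposition \ref{prop:Comparison}, $\bar u$ is the only solution with data $\bar g$ which vanishes on $\Sigma_1$. Different constants give different solutions, so $\bar g$ is unique.
\end{proof}

\subsection{Convergence on the Boundary (Proof of Theorem \ref{thm:Boundary})}

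\begin{proof}[Proof of part (i)]
Let $s>r$. By \eqref{eq:Affine}, $m_s(s-r)\le w_s\le M_s(s-r)$ on $\Sigma_r$, where $w_r$ vanishes. Both $w_s$ and $w_r$ are solutions in $\Sigma^r$ with data $g$, so comparison gives
\[
w_r+m_s(s-r)\le w_s\le w_r+M_s(s-r)\quad\text{in }\overline{\Sigma^r}.
\]
Taking the supremum over $\Sigma_0$ in the second inequality yields
\[
sM_s\le rM_r+(s-r)M_s,
\]
that is, $M_s\le M_r$. Taking the infimum in the first yields $m_s\ge m_r$ in the same way.
\end{proof}

\begin{proof}[Proof of part (ii)]
Fix $\delta>0$. Take $\eta,R$ from Lemma \ref{lem:Periods}, and then $C,r_0$ from Lemma \ref{lem:Barrier}. For $r>r_0$, let
\[
v=w_r-m_r(r-t).
\]
By \eqref{eq:Affine} and \eqref{eq:Bound}, $v$ is a nonnegative solution with data $g+m_r\le2\norm g$. On $\Sigma_0$, its infimum is $0$ and its supremum is $r(M_r-m_r)$.

Let $x,y\in\R^d$. Lemma \ref{lem:Periods} provides a closed ball of $\delta$-almost periods, of radius $\eta$, whose center $\tau$ is within distance $R$ of $x-y$. By \eqref{eq:Shift}, $v(\cdot,0)\ge v(y,0)-\delta r$ on the closed ball of radius $\eta$ about $z=y+\tau$. Since $|x-z|\le R$, Lemma \ref{lem:Barrier} gives
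\[
v(y,0)-\delta r\le C\big(v(x,0)+2\norm g\big).
\]
Taking the supremum in $y$ and the infimum in $x$, we obtain
\[
M_r-m_r\le\delta+\frac{2C\norm g}{r}.
\]
For $r\le r_0$, \eqref{eq:Bound} gives $M_r-m_r\le2r_0\norm g/r$. With $r=1/\ep$, this proves (ii) with $C_\delta=2\norm g\max\{C,r_0\}$.
\end{proof}

\appendix

\section{Comparison and Existence in the Strip}\label{sec:Appendix}

Nothing in this appendix is new. It is the usual doubling of variables, localized by a function similar to the one in \cite[Section 2.3]{CK14}. We use the following case of \cite[Theorem 3.2]{CIL}, in which $\bar J^{2,\pm}$ are the closed semijets relative to a locally compact set $\mathcal O\subset\R^{d+1}$.

\begin{quote}
Let $U$ and $-V$ be upper semicontinuous on $\mathcal O$. Suppose that $U(X)-V(Y)-\frac k2|X-Y|^2$ has a maximum at $(\hat X,\hat Y)$, and let $p=k(\hat X-\hat Y)$. Then there are symmetric matrices $A\le B$ with $(p,A)\in\bar J^{2,+}U(\hat X)$ and $(p,B)\in\bar J^{2,-}V(\hat Y)$.
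\end{quote}

Since $F$ and the data are continuous, the alternatives in Definition \ref{def:Viscosity} remain valid for elements of the closed semijets.

\begin{proof}[Proof of Proposition \ref{prop:Comparison}]
Suppose that $\sup(u-v)>0$. The function
\[
\chi_0(x,t)=(r+1)^2-(t+1)^2+\frac{\lambda}{d\Lambda}\sqrt{1+|x|^2}
\]
is positive on $\overline{\Sigma^r}$ and tends to infinity with $|x|$. It satisfies $\M^+(D^2\chi_0)\le-\lambda$ and $\partial_t\chi_0(x,0)=-2$. For small $\beta>0$, the function $u-v-\beta\chi_0$ attains a positive maximum at some $X_0=(x_0,t_0)$, and $t_0<r$. Put
\[
\chi=\beta\chi_0+|X-X_0|^4,\qquad c=h_1(x_0)+\beta,
\]
and let $U=u-\chi-ct$ and $V=v-ct$. Then $X_0$ is the only maximum point of $U-V$.

Let $(X_k,Y_k)$ maximize $U(X)-V(Y)-\frac k2|X-Y|^2$ over $\overline{\Sigma^r}\times\overline{\Sigma^r}$. Comparing with the value at $(X_0,X_0)$, we see that $X_k$ is bounded and $|X_k-Y_k|\to0$. By semicontinuity, every limit point of $X_k$ maximizes $U-V$. Hence $X_k,Y_k\to X_0$. With $p_k=k(X_k-Y_k)$, the quoted result provides $A_k\le B_k$ such that
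\begin{align*}
\big(p_k+c\nu+D\chi(X_k),\ A_k+D^2\chi(X_k)\big)&\in\bar J^{2,+}u(X_k),\\
\big(p_k+c\nu,\ B_k\big)&\in\bar J^{2,-}v(Y_k).
\end{align*}

We claim that for large $k$ the boundary alternative fails at both points. This is clear if $t_0>0$. If $t_0=0$, then $u>v$ at a point of $\Sigma_0$, so we are in the case $h_1\ge h_2$. When $X_k\in\Sigma_0$ we have $p_k\cdot\nu\le0$, so
\[
\big(p_k+c\nu+D\chi(X_k)\big)\cdot\nu\le h_1(x_0)-\beta+o(1)<h_1(X_k).
\]
When $Y_k\in\Sigma_0$ we have $p_k\cdot\nu\ge0$, so
\[
(p_k+c\nu)\cdot\nu\ge h_2(x_0)+\beta>h_2(Y_k).
\]
This proves the claim. Consequently, for large $k$,
\[
0\le F\big(A_k+D^2\chi(X_k)\big)-F(B_k)\le\M^+\big(D^2\chi(X_k)\big)\le-\beta\lambda+o(1),
\]
a contradiction. Comparison and uniqueness follow.

For existence, note that $-\norm h(r-t)$ is a subsolution and $\norm h(r-t)$ is a supersolution with data $h$. Perron's method \cite[Sections 4 and 7]{CIL} gives a function between them whose upper and lower semicontinuous envelopes are, respectively, a subsolution and a supersolution. Both envelopes vanish on $\Sigma_r$, so they coincide by comparison.
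\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Arisawa, Long time averaged reflection force and homogenization of oscillating Neumann boundary conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 293--332.

\bibitem{AL} M. Arisawa and P.-L. Lions, On ergodic stochastic control, \emph{Comm. Partial Differential Equations} 23 (1998), 2187--2217.

\bibitem{BD} M. Bardi and F. Da Lio, On the strong maximum principle for fully nonlinear degenerate elliptic equations, \emph{Arch. Math.} 73 (1999), 276--285.

\bibitem{BaDL} G. Barles and F. Da Lio, On the boundary ergodic problem for fully nonlinear equations in bounded domains with general nonlinear Neumann boundary conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 521--541.

\bibitem{BDLS} G. Barles, F. Da Lio, P.-L. Lions and P. E. Souganidis, Ergodic problems and periodic homogenization for fully nonlinear equations in half-space type domains with Neumann boundary conditions, \emph{Indiana Univ. Math. J.} 57 (2008), 2355--2375.

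\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, American Mathematical Society, 1995.

\bibitem{CK14} S. Choi and I. C. Kim, Homogenization for nonlinear PDEs in general domains with oscillatory Neumann boundary data, \emph{J. Math. Pures Appl.} 102 (2014), 419--448; arXiv:1302.5386.

\bibitem{CK23} S. Choi and I. C. Kim, Homogenization of oblique boundary value problems, \emph{Adv. Nonlinear Stud.} 23 (2023); arXiv:1911.06909.

\bibitem{CKL} S. Choi, I. C. Kim and K.-A. Lee, Homogenization of Neumann boundary data with fully nonlinear operator, \emph{Anal. PDE} 6 (2013), 951--972.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{GS} N. Guillen and R. W. Schwab, Neumann homogenization via integro-differential operators, \emph{Discrete Contin. Dyn. Syst.} 36 (2016); arXiv:1403.1980.

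\bibitem{GS2} N. Guillen and R. W. Schwab, Neumann homogenization via integro-differential operators, Part 2: singular gradient dependence, \emph{SIAM J. Math. Anal.} 50 (2018); arXiv:1512.06027.

\bibitem{Ho} E. Hopf, A remark on linear elliptic differential equations of second order, \emph{Proc. Amer. Math. Soc.} 3 (1952), 791--793.

\bibitem{Is} H. Ishii, Almost periodic homogenization of Hamilton--Jacobi equations, in \emph{International Conference on Differential Equations (Berlin, 1999)}, World Scientific, 2000, 600--605.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{MS} E. Milakis and L. Silvestre, Regularity for fully nonlinear elliptic equations with Neumann boundary data, \emph{Comm. Partial Differential Equations} 31 (2006), 1227--1252.

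\bibitem{Ta} H. Tanaka, Homogenization of diffusion processes with boundary conditions, in \emph{Stochastic Analysis and Applications}, Dekker, 1984, 411--437.

\end{thebibliography}

\end{document}
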